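\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\nolinenumbers
\hideLIPIcs

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\init}{\mathit{init}}
\newcommand{\Acc}{\mathit{Acc}}

\title{Probabilistic Model Checking for Families of Finite Automata via Random Lassos}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{PMC for Families of Finite Automata via Random Lassos}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Markov chains, probabilistic model checking, FDFA, unambiguous automata}

\begin{document}

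\maketitle

\begin{abstract}
Saturated families of deterministic finite automata (FDFA) describe an $\omega$-regular language only through its ultimately periodic words, which typically have probability zero in a Markov chain. Baier, Kl\"uppelholz and Spork proved that the probability of such a language can nevertheless be computed in polynomial time. They extended this result to families with a deterministic leading automaton and unambiguous progress automata (dFUFA).
This paper gives a short proof of both results. It rests on one observation: almost surely, the lassos obtained by closing longer and longer loops on a random path eventually agree with the path itself on membership in a given $\omega$-regular language.
For FDFA, this turns the specification into B\"uchi conditions on Markov chains of polynomial size. For dFUFA, it leads to a system of linear equations, so that neither an algorithm for unambiguous B\"uchi automata nor the assumption of power-unambiguity is required.
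\end{abstract}

\section{Introduction}

An $\omega$-regular language is determined by the \emph{ultimately periodic words} $uv^\omega$, or \emph{lassos}, that it contains \cite{CNP}. \emph{Families of deterministic finite automata} (\emph{FDFA}) \cite{AF,ABF} turn this fact into an automaton model. A \emph{leading automaton} reads $u$, and the state it reaches selects a \emph{progress automaton} that reads $v$. In a \emph{saturated} FDFA the progress automaton decides whether $uv^\omega$ belongs to the language, provided that $v$ closes a loop in the leading automaton.

In \emph{probabilistic model checking} one is given a discrete-time Markov chain (DTMC) $\M$ and an $\omega$-regular language $E$, and has to find the probability $\Prob^\M(E)$ that the trace of a random path lies in $E$. If $E$ comes as a deterministic $\omega$-automaton, it suffices to inspect the bottom strongly connected components (BSCCs) of a product chain \cite{CY,BK}. An FDFA gives no direct verdict on a random path, and converting it into a deterministic parity automaton can cost exponentially many states \cite{ABF}.

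Baier, Kl\"uppelholz and Spork \cite[Thm.~3.1]{BKS} showed that the problem is solvable in polynomial time for saturated FDFA. We know of no other proof than theirs, which classifies the BSCCs of the product of $\M$ with the leading automaton as good or bad. It shows that the classification does not depend on the state at which it is carried out. It then matches good BSCCs with accepting BSCCs of an auxiliary Rabin product, using a separate cycle construction for each direction \cite[Lemmas A.1--A.5]{BKS}, and it uses residual languages to relate the two products. A second development \cite[Thm.~5.7]{BKS} treats \emph{dFUFA}, whose progress automata are unambiguous. It assumes a condition called power-unambiguity and calls the model checking algorithm for unambiguous B\"uchi automata of \cite{BKKMW}.

We replace these arguments by a single lemma that does not mention FDFA. Follow a random path and, whenever it returns to a fixed state, form the lasso that repeats the loop traversed so far. Almost surely, all late lassos lie in $E$ if the path does, and none of them if it does not. A progress automaton evaluates all these lassos in one pass. Hence the path satisfies $E$, up to a null set, iff the progress automaton accepts at infinitely many returns. The probability of this event can be computed directly, without classifying any BSCC of the product with the leading automaton.

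Several ingredients have precedents. The products we use, and the use of a deterministic $\omega$-automaton for the analysis only, are taken from \cite{BKS}. The proof of \cite[Lemma~5.3]{BKS} constructs by hand a word that traverses a BSCC from all possible starting states; here a long random prefix does this automatically. The closest relative of our lemma that we know of is due to Finkbeiner and Torfah \cite{FT}, who show that the fraction of lassos of length $n$ satisfying an $\omega$-regular property converges, and obtain the limit from terminal components. Our lemma is a pathwise statement of this kind for Markov chains. Random lassos also occur in Monte Carlo model checking \cite{GS}, and BSCCs are detected from long prefixes in \cite{DHKP}. For dFUFA we borrow the weighted product matrix and the interpretation of its powers from \cite{BKKMW}, and the gain--bias equations from the theory of average rewards \cite[Ch.~8]{Put}.

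\subparagraph*{Main Contributions.}
This paper provides
\begin{itemize}
	\item a short proof that DTMCs can be checked against saturated FDFA in polynomial time, from which the correctness of the algorithm of \cite{BKS} also follows (\Cref{sec:fdfa}).
	\item a proof of the same bound for all saturated dFUFA, power-unambiguous or not, by the same lemma and elementary linear algebra (\Cref{sec:dfufa}).
\end{itemize}
All proofs are given in full. They use no result of \cite{BKS} or \cite{BKKMW}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Automata.}
All automata are over a finite alphabet $\Sigma$ and have one initial state. We identify an automaton with its set of states and write $\delta$ for its transition function and $\Lang(\cdot)$ for its language. Deterministic automata are total, and $\D(w)$ is the state that a deterministic automaton $\D$ reaches on $w \in \Sigma^*$. A \emph{UFA} is a nondeterministic finite automaton with at most one accepting run per word.

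\subparagraph*{FDFA.}
An \emph{FDFA} $\F = (\Q, \{\Pg^q\}_{q \in \Q})$ consists of deterministic finite automata (DFA) $\Q$ and $\Pg^q$. A pair $(u,v) \in \Sigma^* \times \Sigma^+$ is a \emph{decomposition} of $uv^\omega$. It is \emph{normalized} if $\Q(u) = \Q(uv)$, and \emph{accepted} if in addition $v \in \Lang(\Pg^{\Q(u)})$. The family is \emph{saturated} if any two normalized decompositions of the same word are both accepted or both rejected. We write $\Lang_\omega(\F) = E$ if $E$ is $\omega$-regular and its ultimately periodic words are exactly the words with an accepted decomposition. For saturated $\F$, these definitions give
\begin{equation}\label{eq:sat}
	uv^\omega \in E \iff v \in \Lang(\Pg^{\Q(u)}) \qquad \text{for all normalized } (u,v).
\end{equation}

\subparagraph*{Markov chains.}
A \emph{DTMC} $\M = (S, P, s_\init, \ell)$ has a finite state set $S$, a stochastic matrix $P$, an initial state $s_\init$ and a labeling $\ell \colon S \to \Sigma$. Transition probabilities are rationals whose binary encodings count towards the input size. The chain $\M_s$ is $\M$ started in $s$. A \emph{path} of $\M$ is a finite or infinite word over $S$ that begins with $s_\init$ and follows transitions of positive probability. The \emph{trace} $\tr(\cdot)$ applies $\ell$ to each letter. We write $\lozenge s$ for the event that $s$ is visited, $\Prob^\M(E)$ for the probability that the trace lies in $E$, and $\Prob^\M(E \mid u)$ for this probability conditioned on the finite path $u$ being a prefix. A \emph{BSCC} is a strongly connected set of states that cannot be left.

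For a deterministic automaton $\D$, the \emph{product} $\M \otimes \D$ is the DTMC on $S \times \D$ that moves from $\langle s,d \rangle$ to $\langle s', \delta(d,\ell(s')) \rangle$ with probability $P(s,s')$. It starts in $\langle s_\init, \D(\ell(s_\init)) \rangle$, and $\langle s,d \rangle$ has label $\ell(s)$. For each $d$, a path of $\M_s$ has a unique \emph{lifting} to the product that starts in $\langle s,d \rangle$. Lifting preserves traces and probabilities.

\subparagraph*{Standard facts.}
We use four textbook results, the last one only in \Cref{sec:dfufa}.
\begin{description}
	\item[(F1)] Every $\omega$-regular language is recognized by a deterministic Muller automaton, in which acceptance depends only on the set of states visited infinitely often \cite{McN}.
	\item[(F2)] From any state of a DTMC, the states visited infinitely often almost surely form a BSCC \cite[Sec.~10.1]{BK}.
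	\item[(F3)] The BSCCs of a DTMC, the probability of reaching a given set of states, and the probability of visiting it infinitely often are computable in polynomial time \cite[Sec.~10.1]{BK}.
	\item[(F4)] A BSCC $B$ has a unique stationary distribution $\mu$, and $\mu$ is positive on $B$. From any state of $B$, the fraction of the first $n$ steps spent in $c \in B$ almost surely converges to $\mu(c)$ \cite[Secs.~1.7 and~1.10]{Nor}.
\end{description}

\section{Model Checking DTMCs against FDFA-Specifications}\label{sec:fdfa}

This section proves the main theorem of \cite{BKS}.

\begin{theorem}[{\cite[Thm.~3.1]{BKS}}]\label{thm:fdfa}
	There is a polynomial-time algorithm that takes a DTMC $\M$ and a saturated FDFA $\F$, and returns $\Prob^\M(E)$ for $E = \Lang_\omega(\F)$.
\end{theorem}

We first compare a random path with its own lassos. Saturation then lets a progress automaton evaluate these lassos, and the algorithm can be read off.

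\begin{lemma}[Lasso lemma]\label{lem:lasso}
	Let $\N$ be a DTMC, $E$ an $\omega$-regular language, and $u$ a finite path of $\N$ that ends in a state $c$. Almost every path $c\,x_1x_2\ldots$ of $\N_c$ satisfies, for all but finitely many $n$ with $x_n = c$,
	\[
		\tr\bigl(u\,(x_1 \ldots x_n)^\omega\bigr) \in E \iff \tr(u\,x_1x_2\ldots) \in E .
	\]
\end{lemma}
\begin{proof}
	Let $\D$ be a deterministic Muller automaton for $E$ (F1). Apply (F2) to $\N \otimes \D$ once for each of the finitely many $d \in \D$. It follows that almost every path $\rho = c\,x_1x_2\ldots$ has the following property: for \emph{every} $d \in \D$, the states visited infinitely often by the lifting of $\rho$ from $\langle c,d \rangle$ form a BSCC.

	Fix such a $\rho$, and let $K$ be the BSCC obtained for $d_0 = \D(\tr(u))$. A lifting that starts in $K$ stays in $K$, so its BSCC is $K$ as well. Hence, for all sufficiently large $n$,
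	\begin{enumerate}
		\item the lifting of $c\,x_1 \ldots x_n$ from $\langle c,d_0 \rangle$ ends in $K$, and
		\item the lifting of $c\,x_1 \ldots x_n$ from any $\langle c,d \rangle \in K$ visits all states of $K$.
	\end{enumerate}
	Take such an $n$ with $x_n = c$, put $v = x_1 \ldots x_n$, and lift $c\,v^\omega$ from $\langle c,d_0 \rangle$. By item~1, the first copy of $v$ leads into $K$. Every later copy is thus read from some $\langle c,d \rangle \in K$, stays in $K$, and visits all of $K$ by item~2. So the liftings of $c\,v^\omega$ and of $\rho$ from $\langle c,d_0 \rangle$ both visit exactly the states of $K$ infinitely often. Their second components are the runs of $\D$ on the two traces in the claim, from the end of $u$ onwards. Therefore $\D$ accepts both traces or neither.
\end{proof}

Now let $\F = (\Q, \{\Pg^q\}_{q \in \Q})$ be saturated with $\Lang_\omega(\F) = E$. Let $\N$ be the reachable part of $\M \otimes \Q$, so that $\Prob^\N(E) = \Prob^\M(E)$. Choose a set $C$ that consists of one state from each BSCC of $\N$. For $c = \langle s,q \rangle \in C$ put $L_c = \Lang(\Pg^q)$. If $u$ and $uv$ are finite paths of $\N$ that both end in $c$, and $v$ is nonempty, then $\Q(\tr(u)) = q = \Q(\tr(uv))$. Thus \eqref{eq:sat} yields
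\begin{equation}\label{eq:loop}
	\tr(uv^\omega) \in E \iff \tr(v) \in L_c .
\end{equation}
On a path $c\,x_1x_2\ldots$ of $\N_c$, call $n \geq 1$ a \emph{return} if $x_n = c$. A return $n$ is \emph{accepted} if $\tr(x_1 \ldots x_n) \in L_c$. Let $\Acc_c$ be the event that infinitely many returns are accepted, and let $\alpha_c$ be its probability.

\begin{proposition}\label{prop:sum}
	For every $c \in C$:
	\begin{enumerate}
		\item On almost every path in $\Acc_c$, all but finitely many returns are accepted.
		\item $\Prob^\N(E \mid u) = \alpha_c$ for every finite path $u$ of $\N$ that ends in $c$.
	\end{enumerate}
	Consequently, $\Prob^\M(E) = \sum_{c \in C} \Prob^\N(\lozenge c) \cdot \alpha_c$.
\end{proposition}
\begin{proof}
	Fix a finite path $u$ of $\N$ that ends in $c$. By (F2), almost every path $c\,x_1x_2\ldots$ has infinitely many returns. By \Cref{lem:lasso} and \eqref{eq:loop}, almost surely all sufficiently late returns are accepted if $\tr(u\,x_1x_2\ldots) \in E$, and none of them is accepted otherwise. This gives item~1. It also shows that $\Acc_c$ agrees with the event $\tr(u\,x_1x_2\ldots) \in E$ up to a null set, so item~2 follows from the Markov property.

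	By (F2), almost every path of $\N$ visits exactly one element $c$ of $C$. The formula follows from item~2 by conditioning on the prefix $u$ that ends with the first visit to $c$.
\end{proof}

This leads to the following algorithm, in which $p_\init$ and $F$ denote the initial state and the set of final states of $\Pg^q$.
\begin{enumerate}
	\item Build $\N$ and choose $C$.
	\item For each $c = \langle s,q \rangle \in C$, compute $\alpha_c$ as the probability that $\N \otimes \Pg^q$, started in $\langle c,p_\init \rangle$, visits $\{c\} \times F$ infinitely often.
	\item Return $\sum_{c \in C} \Prob^\N(\lozenge c) \cdot \alpha_c$.
\end{enumerate}
Step~2 is correct because the lifting of $c\,x_1x_2\ldots$ from $\langle c,p_\init \rangle$ is in $\langle x_n, \Pg^q(\tr(x_1 \ldots x_n)) \rangle$ at time $n$. For $n \geq 1$, this state lies in $\{c\} \times F$ iff $n$ is an accepted return. Step~3 is correct by \Cref{prop:sum}. We have $|C| \leq |S| \cdot |\Q|$, and each chain involved has at most $|S| \cdot |\Q| \cdot \max_q |\Pg^q|$ states. By (F3) the running time is polynomial, and \Cref{thm:fdfa} is proved.

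\begin{remark}\label{rem:good}
	Although it was not needed above, the classification of BSCCs in \cite{BKS} is a quick consequence. Let $c$ lie in the BSCC $B$ of $\N$, and let $\D$ be as in the proof of \Cref{lem:lasso}. Extend a path to $c$ until its lifting to $\N \otimes \D$ enters a BSCC, and then extend it back to $c$. For the resulting path $u$, (F2) gives $\Prob^\N(E \mid u) \in \{0,1\}$, so $\alpha_c \in \{0,1\}$. Moreover, $\alpha_c$ is the probability of $E$ conditioned on reaching $B$, and thus does not depend on the choice of $c \in B$. By (F2), $\alpha_c = 1$ iff every BSCC of $\N \otimes \Pg^q$ reachable from $\langle c,p_\init \rangle$ meets $\{c\} \times F$. This is the condition under which $B$ is called \emph{good} in \cite{BKS}. Hence $\Prob^\M(E)$ is the probability of reaching a good BSCC, which is \cite[Prop.~3.7]{BKS}.
\end{remark}

\section{Model Checking DTMCs against Saturated dFUFA}\label{sec:dfufa}

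A \emph{dFUFA} $\U = (\Q, \{\Pg^q\}_{q \in A})$ consists of a DFA $\Q$, a set $A \subseteq \Q$, and a UFA $\Pg^q$ for each $q \in A$ \cite{BKS}. A decomposition $(u,v)$ is now \emph{normalized} if $\Q(u) = \Q(uv) \in A$. Acceptance, saturation and $\Lang_\omega(\U)$ are defined as in \Cref{sec:prelim}. Let $\U$ be saturated with $\Lang_\omega(\U) = E$, so that \eqref{eq:sat} holds.

Define $\N$ as before, and choose the representative $c = \langle s,q \rangle$ of each BSCC with $q \in A$ whenever this is possible. If $q \in A$, then \eqref{eq:loop} holds for $L_c = \Lang(\Pg^q)$. If $q \notin A$, then it holds for $L_c = \emptyset$. Indeed, in that case the run of $\Q$ on $\tr(uv^\omega)$ visits $A$ only finitely often, so this word has no normalized decomposition and is not in $E$. The proof of \Cref{prop:sum} uses nothing about $L_c$ except \eqref{eq:loop}. The proposition therefore remains valid, and only the computation of $\alpha_c$ has to change.

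If $L_c = \emptyset$ then $\alpha_c = 0$. Otherwise, let $\Pg$ be $\Pg^q$ without the states that lie on no accepting run, with initial state $p_\init$ and final states $F$. Between any two states of $\Pg$ there is at most one run on any given word, since two such runs would extend to two accepting runs on a common word. Let $B$ be the BSCC of $c$, and $\mu$ its stationary distribution. Writing $P_\N$ for the transition matrix of $\N$, define a square matrix $W$ indexed by $B \times \Pg$ by
\[
	W(\langle x,p \rangle, \langle x',p' \rangle) =
	\begin{cases}
		P_\N(x,x') & \text{if } p' \in \delta(p,\ell(x')), \\
		0 & \text{otherwise.}
	\end{cases}
\]
For $n \geq 1$, the entry $W^n(\langle x,p \rangle, \langle x',p' \rangle)$ is a sum over the paths $x\,x_1 \ldots x_n$ with $x_n = x'$. Each path contributes its probability times the number of runs from $p$ to $p'$ on $\tr(x_1 \ldots x_n)$. This number is $0$ or $1$, so all entries of all powers of $W$ lie in $[0,1]$. Let $b$ be the characteristic vector of $\{c\} \times F$, and let $i = \langle c,p_\init \rangle$. As $\Pg$ is unambiguous, $(W^n b)(i)$ is the probability that $n$ is an accepted return.

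\begin{lemma}\label{lem:linear}
	Let $I$ be the identity matrix. The linear system
	\begin{equation}\label{eq:linear}
		Wg = g, \qquad g + (I-W)h = b
	\end{equation}
	has a solution $(g,h)$, and every solution satisfies $g(i) = \mu(c) \cdot \alpha_c$.
\end{lemma}
\begin{proof}
	Suppose that $Wy = y$ and $y = (I-W)z$. Then $ny = \sum_{k=0}^{n-1} W^k y = (I-W^n)z$ is bounded in $n$, so $y = 0$. The kernel and the image of $I-W$ thus intersect trivially, and by rank--nullity they span the whole space. Decomposing $b$ accordingly solves \eqref{eq:linear}.

	For any solution, telescoping gives
	\[
		\frac{1}{n} \sum_{k=1}^{n} W^k b \;=\; g + \frac{1}{n}\,(W - W^{n+1})\,h \;\longrightarrow\; g \qquad (n \to \infty).
	\]
	Entry $i$ of the left-hand side is the expected fraction of accepted returns among the times $1, \ldots, n$. By (F4) and item~1 of \Cref{prop:sum}, this fraction converges to $\mu(c)$ almost everywhere on $\Acc_c$. Outside $\Acc_c$ it converges to $0$. Bounded convergence yields $g(i) = \mu(c) \cdot \alpha_c$.
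\end{proof}

The algorithm for dFUFA is thus as follows.
\begin{enumerate}
	\item Build $\N$ and choose $C$ as described above.
	\item For each $c \in C$, put $\alpha_c = 0$ if $L_c = \emptyset$. Otherwise, compute $\mu$ and a solution of \eqref{eq:linear}, and put $\alpha_c = g(i)/\mu(c)$.
	\item Return $\sum_{c \in C} \Prob^\N(\lozenge c) \cdot \alpha_c$.
\end{enumerate}
\Cref{prop:sum} and \Cref{lem:linear} show that the output is $\Prob^\M(E)$. Both $\mu$ and $(g,h)$ are given by rational linear systems of polynomial size, which Gaussian elimination solves in polynomial time \cite[Ch.~3]{Sch}. We obtain \cite[Thm.~5.7]{BKS} without its hypothesis of power-unambiguity.

\begin{theorem}\label{thm:dfufa}
	There is a polynomial-time algorithm that takes a DTMC $\M$ and a saturated dFUFA $\U$ with $\Lang_\omega(\U) = E$, and returns $\Prob^\M(E)$.
\end{theorem}

\section{Conclusion}

Both model checking theorems of \cite{BKS} follow from the fact that a random path almost surely agrees with its long lassos on an $\omega$-regular property. What remains after this step is a question about finite words: how likely is it that a progress automaton accepts at infinitely many returns? For a DFA the answer is a B\"uchi probability, and for a UFA it is obtained from a linear system.

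The argument needs a deterministic leading automaton, so that $\N$ is a Markov chain whose loops give normalized decompositions. It does not cover the families with nondeterministic leading automata that are also studied in \cite{BKS}.

\begin{thebibliography}{99}

\bibitem{ABF}
Dana Angluin, Udi Boker, and Dana Fisman.
Families of DFAs as acceptors of $\omega$-regular languages.
\emph{Logical Methods in Computer Science}, 14(1), 2018.

\bibitem{AF}
Dana Angluin and Dana Fisman.
Learning regular omega languages.
\emph{Theoretical Computer Science}, 650:57--72, 2016.

\bibitem{BK}
Christel Baier and Joost-Pieter Katoen.
\emph{Principles of Model Checking}.
MIT Press, 2008.

\bibitem{BKKMW}
Christel Baier, Stefan Kiefer, Joachim Klein, David M\"uller, and James Worrell.
Markov chains and unambiguous automata.
\emph{Journal of Computer and System Sciences}, 136:113--134, 2023.

\bibitem{BKS}
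Christel Baier, Sascha Kl\"uppelholz, and Timm Spork.
Probabilistic model checking via families of deterministic and unambiguous finite automata.
In \emph{CONCUR 2026}. Statement numbers refer to the full version, arXiv:2606.21976.

\bibitem{CNP}
Hugues Calbrix, Maurice Nivat, and Andreas Podelski.
Ultimately periodic words of rational $\omega$-languages.
In \emph{MFPS 1993}, LNCS 802, pages 554--566. Springer, 1994.

\bibitem{CY}
Costas Courcoubetis and Mihalis Yannakakis.
The complexity of probabilistic verification.
\emph{Journal of the ACM}, 42(4):857--907, 1995.

\bibitem{DHKP}
Przemys{\l}aw Daca, Thomas A. Henzinger, Jan K\v{r}et\'{\i}nsk\'y, and Tatjana Petrov.
Faster statistical model checking for unbounded temporal properties.
\emph{ACM Transactions on Computational Logic}, 18(2), 2017. arXiv:1504.05739.

\bibitem{FT}
Bernd Finkbeiner and Hazem Torfah.
The density of linear-time properties.
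In \emph{ATVA 2017}. Springer, 2017. arXiv:1803.08890.

\bibitem{GS}
Radu Grosu and Scott A. Smolka.
Monte Carlo model checking.
In \emph{TACAS 2005}, LNCS 3440, pages 271--286. Springer, 2005.

\bibitem{McN}
Robert McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9(5):521--530, 1966.

\bibitem{Nor}
James R. Norris.
\emph{Markov Chains}.
Cambridge University Press, 1997.

\bibitem{Put}
Martin L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem{Sch}
Alexander Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
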